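\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\mD}{\mathcal D}

\title[Topological complexity and nonpositive curvature]{Topological complexity of nonpositively curved manifolds, mapping class groups and arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed locally CAT(0) manifold of dimension $n$. We show that the $r$-th topological complexity of $M$ takes the largest possible value $rn$, unless any $r$ points of $M$ lie in the image of a single Min-set with non-empty interior. It follows that $\TC(M)=2n$ for every closed locally symmetric space of non-compact type, and for every closed nonpositively curved Riemannian manifold that has non-zero Euler characteristic or a point of negative Ricci curvature. A companion result for duality groups shows that every torsion-free finite index subgroup of the mapping class group of genus $g\geq 2$ has topological complexity $8g-10$, and it determines the topological complexity of all neat arithmetic subgroups of $\Q$-simple groups. We also construct nonpositively curved manifolds without Euclidean factor whose topological complexity is not maximal.
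\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a path-connected space, let $r\geq 2$ and fix times $0=t_1<\dots<t_r=1$. A \emph{motion planner} on a subset $U\subseteq N^r$ is a continuous map $s\colon U\to N^{[0,1]}$ such that $s(x)(t_i)=x_i$ for all $x\in U$ and all $i$. The \emph{$r$-th topological complexity} $\TC_r(N)$ is the least $m$ such that $N^r$ is covered by $m+1$ open sets admitting motion planners. The number $\TC=\TC_2$ was introduced by Farber \cite{Fa03}, and its higher versions by Rudyak \cite{Rud}. They are homotopy invariants, so one can put $\TC_r(G)=\TC_r(K(G,1))$ for a group $G$. One always has
\[ \TC_r(G)\leq r\,\cd(G), \]
and similarly $\TC_r(N)\leq r\dim N$ for a manifold $N$. The Lusternik--Schnirelmann category of $K(G,1)$ equals $\cd(G)$, and Farber \cite{Fa06} posed the problem of determining $\TC(G)$ in a similar way. In this article we solve the problem for all closed locally symmetric spaces of non-compact type, for many other nonpositively curved manifolds, for the torsion-free finite index subgroups of mapping class groups, and for neat arithmetic subgroups of $\Q$-simple groups.

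The general results available so far work best when centralizers are small. Following work of Farber and Mescher \cite{FM}, Dranishnikov \cite{Dr} proved that $\TC(G)=2\,\cd(G)$ for non-cyclic torsion-free hyperbolic groups. This was extended to certain toral relatively hyperbolic groups by Li \cite{Li} and to all $r$ by Hughes and Li \cite{HL}. For groups with a finite classifying space, Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO} obtained the bound
\[ \TC_r(G)\geq r\,\cd(G)-\max\{\cd(C_G(c)) \mid c\neq 1\}. \]
The error term is at least the real rank for a uniform lattice, and it is all of $\cd(G)$ for a mapping class group. Other lower bounds come from pairs of subgroups whose conjugates meet trivially \cite{GLO} and from atoroidal symplectic forms \cite{GM}. The latter give $\TC$ for closed Hermitian locally symmetric spaces. As far as we know, the general higher rank case has remained open, as have the cases of mapping class groups and non-uniform arithmetic groups.

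Our approach starts from the method used by Degrijse and Petrosyan \cite{DP}, extending work of L\"uck \cite{Lu09}, to bound Bredon cohomological dimensions. They compare a CAT(0)-space with a complex whose stabilizers may be infinite, by means of an equivariant partition of unity and geodesic homotopies. The outcome is a domination of chain complexes, which they analyse one stabilizer at a time, while infinite cyclic subgroups are treated through the splitting of their Min-sets. Topological complexity is governed by the classifying space of $G^r$ for the family generated by the diagonal (see \cite{FGLO,FO} and Section 3), so the same tools apply to it. We use them to obtain lower bounds. If $\TC_r(G)$ is not maximal, then the free part of this classifying space can be discarded, and we show that the remaining part is too small to dominate $E(G^r)$.

We need some notation. Let $M$ be a closed connected topological manifold with a locally CAT(0) length metric, let $X$ be its universal cover and let $G=\pi_1(M)$. For $c\in G$, let $\Min(c)\subseteq X$ be the set where the displacement function $d_c(x)=d(x,cx)$ is minimal. We write
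\[ M_c\subseteq M \]
for the image of the closure of the interior of $\Min(c)$. This set depends only on the conjugacy class of $c$, and it is often empty.

\begin{thma}
Let $M$ be a closed connected locally CAT(0) manifold of dimension $n$. Let $\varphi\colon N\to M$ be a map from a connected compact ANR that is non-zero on $H_n(-;\Bbbk)$ for some field $\Bbbk$, for instance the identity of $M$. If $\TC_r(N)<rn$ for some $r\geq 2$, then there are finitely many non-trivial elements $c_1,\dots,c_l\in\pi_1(M)$ such that
\[ M^r=(M_{c_1})^r\cup\dots\cup (M_{c_l})^r. \]
\end{thma}

In a Riemannian manifold, the interior of a Min-set carries a parallel vector field. This leads to the following.

\begin{cor}\label{cor:riem}
Let $M$ be a closed connected Riemannian $n$-manifold of nonpositive sectional curvature. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] The Ricci curvature is negative definite at some point.
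\item[(ii)] The Euler characteristic of $M$ is non-zero.
\item[(iii)] The metric is real analytic and the universal cover has no Euclidean de Rham factor.
\end{itemize}
Then $\TC_r(M)=rn$ for all $r\geq 2$. If $M$ is oriented, the same is true for every closed connected oriented $n$-manifold that admits a map of non-zero degree to $M$.
\end{cor}

The next statement is a special case of (i).

\begin{cor}\label{cor:sym}
Every closed locally symmetric space $M$ of non-compact type satisfies $\TC_r(M)=r\dim M$ for all $r\geq 2$.
\end{cor}

One might expect that analyticity is unnecessary in (iii). This is not so. For each $r$ we construct in Proposition \ref{prop:example} a smooth nonpositively curved manifold without Euclidean factor for which $\TC_r$ is not maximal, and it has precisely the kind of cover that Theorem A predicts. The converse of Theorem A fails, since the Klein bottle has $\TC=4$ by \cite{CV}.

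Our second theorem requires no curvature assumption. For a group $G$, let $S(G)$ be the simplicial complex whose simplices are the finite sets $\{g_0,\dots,g_p\}\subseteq G$ for which the subgroup $\langle g_0^{-1}g_1,\dots,g_0^{-1}g_p\rangle$ has non-trivial centralizer. The group $G\times G$ acts on $S(G)$ by $(a,b)\cdot g=agb^{-1}$.

\begin{thmb}
Let $G$ be a duality group of dimension $n\geq 1$ with a finite classifying space. If $\TC_r(G)<rn$ for some $r\geq 2$, then the natural map
\[ H^{G\times G}_*(S(G);V)\longrightarrow H_*(G\times G;V) \]
is surjective for every $\Q[G\times G]$-module $V$.
\end{thmb}

Thus a single homology class, of any degree and with any coefficients, can force all the numbers $\TC_r(G)$ to be maximal. Taking for $V$ a group von Neumann algebra, we obtain the following result on the mapping class group $\Mod_{g,s}$ of the orientable surface of genus $g$ with $s$ punctures.

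\begin{cor}\label{cor:mcg}
Let $G$ be a torsion-free subgroup of finite index in $\Mod_{g,s}$, where $3g-3+s\geq 1$. Then $\TC_r(G)=r\,\cd(G)$ for all $r\geq 2$. In particular, for a closed surface of genus $g\geq 2$ we have
\[ \TC_r(G)=r(4g-5). \]
\end{cor}

Finally, the Steinberg module allows us to treat non-uniform arithmetic groups.

\begin{cor}\label{cor:arith}
Let $\mathbf G$ be a connected almost $\Q$-simple algebraic group of $\Q$-rank $k$, let $X$ be its symmetric space and let $G\subseteq \mathbf G(\Q)$ be a neat arithmetic subgroup. Then
\[ \TC_r(G)=r(\dim X-k) \quad\text{for all } r\geq 2. \]
\end{cor}

For example, the principal congruence subgroups of level at least $3$ in $\mathrm{SL}_m(\Z)$ and $\mathrm{Sp}_{2g}(\Z)$ have topological complexity $m(m-1)$ and $2g^2$, respectively. When $k\geq 1$, we do not know whether ``neat'' can be weakened to ``torsion-free''.

Sections 2 and 3 contain the geometric and the equivariant preliminaries. The two theorems are proved in Section 4, and the corollaries in Section 5.

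\section{Displacement functions}

In this section, $\Gamma$ is a group acting properly and cocompactly by isometries on a proper CAT(0)-space $Y$. We fix a compact set $K\subseteq Y$ with $\Gamma K=Y$. For each $\gamma\in\Gamma$, the function $d_\gamma(y)=d(y,\gamma y)$ is convex (see \cite[II.6.2]{BH}), and hence so is $d_\gamma^2$. We study the minima of non-negative linear combinations of these squares.

\begin{lemma}\label{lem:uniform}
For every finite set $\sigma\subseteq\Gamma$ there is a compact set $K_\sigma\subseteq Y$ such that every function
\[ F=\sum_{\gamma\in\sigma}\lambda_\gamma d_\gamma^2,\qquad \lambda_\gamma\geq 0, \]
attains its minimum over $Y$ at a point of $K_\sigma$.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $\sigma$. For $A\geq 0$, put
\[ Y_A=\{y\in Y\mid d_\gamma(y)\leq A \text{ for all }\gamma\in\sigma\}. \]
We first recall the standard argument (compare \cite{Ruane}) showing that $Y_A\subseteq C\cdot L_A$ for some compact set $L_A$. Suppose that $y\in Y_A$ and $hy\in K$. Then each $h\gamma h^{-1}$, $\gamma\in\sigma$, belongs to the finite set of elements that move some point of $K$ by at most $A$. Hence $h$ lies in one of finitely many cosets $h_iC$ that do not depend on $y$, and we can take $L_A=\bigcup_i h_i^{-1}K$.

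We now use induction on the size of $\sigma$, the case $\sigma=\emptyset$ being clear. Let $K'$ be the union of the sets $K_\tau$ for $\tau\subsetneq\sigma$, and let $A$ be an upper bound on $K'$ for all $d_\gamma$, $\gamma\in\sigma$. If some $\lambda_\gamma$ is zero, then $F$ attains its minimum in $K'$. Suppose that all $\lambda_\gamma$ are positive. Then $F$ is $C$-invariant and each of its sublevel sets lies in some $Y_{A'}$, so $F$ has a minimum point $y$. Given $\gamma\in\sigma$, let $y'\in K'$ minimize $F-\lambda_\gamma d_\gamma^2$. The inequalities
\[ F(y)\leq F(y') \quad\text{and}\quad (F-\lambda_\gamma d_\gamma^2)(y)\geq (F-\lambda_\gamma d_\gamma^2)(y') \]
give $d_\gamma(y)\leq d_\gamma(y')\leq A$. Thus $y\in Y_A$, and some $C$-translate of $y$ lies in $L_A$. We put $K_\sigma=K'\cup L_A$.
\end{proof}

\begin{lemma}\label{lem:equal}
Let $F$ be as in Lemma \ref{lem:uniform}. If $a$ and $b$ both minimize $F$, then $d_\gamma(a)=d_\gamma(b)$ whenever $\lambda_\gamma>0$.
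\end{lemma}

\begin{proof}
Let $m$ be the midpoint of $[a,b]$. By convexity of $d_\gamma$,
\[ d_\gamma(m)^2\leq \tfrac12 d_\gamma(a)^2+\tfrac12 d_\gamma(b)^2-\tfrac14\big(d_\gamma(a)-d_\gamma(b)\big)^2. \]
Summing gives $F(m)\leq \min F-\frac14\sum_\gamma\lambda_\gamma(d_\gamma(a)-d_\gamma(b))^2$, so the last sum is zero.
\end{proof}

Next, we let the coefficients vary over a parameter space.

\begin{definition}
Let $Z$ be a Hausdorff $\Gamma$-space with a proper $\Gamma$-map $\pi\colon Z\to Y$. A \emph{system of weights} on $Z$ is a collection of continuous functions $\lambda_\gamma\colon Z\to[0,\infty)$, $\gamma\in\Gamma$, such that only finitely many of them are non-zero on any given compact set and
\[ \lambda_{h\gamma h^{-1}}(hz)=\lambda_\gamma(z)\quad\text{for all } h,\gamma\in\Gamma,\ z\in Z. \]
For $z\in Z$ we then put $F_z=\sum_\gamma\lambda_\gamma(z)d_\gamma^2$.
\end{definition}

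Since $Z$ is locally compact, $F_z(y)$ is continuous in $(z,y)$. Moreover, $F_{hz}(hy)=F_z(y)$ for all $h\in\Gamma$.

\begin{proposition}\label{prop:sweep}
Let $Z$ carry a system of weights, and suppose that every $\Gamma$-map $Z\to Y$ is surjective. Then there is an $R\geq 0$ such that every $y\in Y$ minimizes $F_z$ for some $z\in Z$ with $d(y,\pi(z))\leq R$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the finite set of those $\gamma$ for which $\lambda_\gamma$ does not vanish identically on $\pi^{-1}(K)$, and let $R$ be the diameter of $K\cup K_\sigma$. By Lemma \ref{lem:uniform} and equivariance, every $F_z$ has a minimum point within distance $R$ of $\pi(z)$.

For $t>0$ and $z\in Z$, the function
\[ F_{z,t}(y)=F_z(y)+t\,d(y,\pi(z))^2 \]
is proper and strictly convex. Let $p_t(z)$ be its unique minimum point, that is, the Moreau--Yosida resolvent of $F_z$ at $\pi(z)$. Comparing the values of $F_{z,t}$ at $p_t(z)$ and at a minimum point of $F_z$ as above, we find that
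\[ d(p_t(z),\pi(z))\leq R. \]
So the map $p_t\colon Z\to Y$ is locally bounded. It has closed graph and $Y$ is proper, hence $p_t$ is continuous. It is also equivariant, and therefore surjective.

Given $y\in Y$, choose for every $t>0$ a point $z_t$ with $p_t(z_t)=y$. These points lie in the preimage under $\pi$ of the closed $R$-ball around $y$, which is compact. Let $z$ be an accumulation point of $z_t$ as $t\to 0$. For every $y'\in Y$ we have $F_{z_t,t}(y)\leq F_{z_t,t}(y')$, and in the limit $F_z(y)\leq F_z(y')$.
\end{proof}

A degree argument that pushes a manifold into a union of Min-sets also appears in the work of Cao, Cheeger and Rong on collapsing \cite{CCR}. There the isometries attached to a point come from a local torus action, whereas here they need not commute.

\section{The diagonal family}

Let $G$ be a non-trivial torsion-free group, let $\Gamma=G^r$ and let $\Delta\subseteq\Gamma$ be the diagonal subgroup. We write $\mD$ for the family of all subgroups of conjugates of $\Delta$, and $E_{\mD}\Gamma$ for its classifying space. The link with topological complexity is due to Farber, Grant, Lupton and Oprea for $r=2$, and to Farber and Oprea in general.

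\begin{proposition}[\cite{FGLO,FO}]\label{prop:FGLO}
If $G$ has a finite classifying space, then $\TC_r(G)$ is the least $m$ for which there is a $\Gamma$-map from $E\Gamma$ to the $m$-skeleton of $E_{\mD}\Gamma$.
\end{proposition}

We will use this only for the upper bound in Proposition \ref{prop:example}. For lower bounds it is more convenient to work with the full simplicial complex $E_r$ on the vertex set $\Gamma/\Delta$, with the weak topology. The following is the easy half of Proposition \ref{prop:FGLO}, in the form we need.

\begin{lemma}\label{lem:planner}
Let $N$ be a connected compact ANR and let $\widehat N\to N$ be a principal $G$-bundle. If $\TC_r(N)\leq m$, then there is a $\Gamma$-map $\widehat N^r\to E_r^{(m)}$.
\end{lemma}

\begin{proof}
Let $U_0,\dots,U_m$ be an open cover of $N^r$ with motion planners $s_j$, and let $\rho_0,\dots,\rho_m$ be a subordinate partition of unity. Suppose that $\hat x\in\widehat N^r$ lies over $x\in U_j$. Lift $s_j(x)$ to a path $\hat s$ in $\widehat N$ and write $\hat x_i=g_i\hat s(t_i)$. The coset $\omega_j(\hat x)=(g_1,\dots,g_r)\Delta$ does not depend on the lift, and $\omega_j$ is locally constant and equivariant. The required map is $\hat x\mapsto\sum_j\rho_j(x)\,\omega_j(\hat x)$.
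\end{proof}

The \emph{singular subcomplex} $S_r\subseteq E_r$ consists of the simplices that are fixed pointwise by some non-trivial element of $\Gamma$.

\begin{lemma}\label{lem:singular}
\begin{itemize}
\item[(i)] Every simplex of $E_r$ outside $S_r$ has trivial setwise stabilizer.
\item[(ii)] The map $(g_1,g_2)\Delta\mapsto g_1g_2^{-1}$ identifies $S_2$ with $S(G)$. The pointwise stabilizer of a simplex $\sigma=\{g_0,\dots,g_p\}$ of $S(G)$ is isomorphic to the centralizer of $H_\sigma=\langle g_0^{-1}g_1,\dots,g_0^{-1}g_p\rangle$.
\item[(iii)] Projection to the first two coordinates induces a simplicial map $S_r\to S_2$ that is equivariant with respect to $G^r\to G^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The pointwise stabilizer of a simplex has finite index in its setwise stabilizer, and $\Gamma$ is torsion-free. This gives (i). A pair $(a,b)$ fixes $g_0,\dots,g_p$ if and only if $a=g_0bg_0^{-1}$ and $b$ centralizes $H_\sigma$, which gives (ii). If a non-trivial element of $G^r$ fixes a vertex, then its coordinates are conjugate to each other, so all of them are non-trivial. This gives (iii).
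\end{proof}

For a simplicial complex $L$ with a $\Gamma$-action and a $\Q\Gamma$-module $V$, equivariant homology is defined by $H_*^\Gamma(L;V)=H_*(\Gamma;C_*(L)\otimes V)$. It is the limit of a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{p,q}=\bigoplus_{\sigma}H_q(\Gamma_\sigma;V_\sigma)\ \Longrightarrow\ H^\Gamma_{p+q}(L;V).
\end{equation}
Here $\sigma$ runs over representatives of the orbits of $p$-simplices, $\Gamma_\sigma$ is the setwise stabilizer, and $V_\sigma$ is $V$ twisted by the orientation character of $\sigma$ (see \cite[VII.7]{Brown}).

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Let $X$ be the universal cover of $M$ and let $G=\pi_1(M)$. The group $\Gamma=G^r$ is torsion-free and acts freely, properly and cocompactly on the proper CAT(0)-space $Y=X^r$, which carries the $\ell^2$-product metric. Put $m=rn-1$. We first construct a space $Z$ to which Proposition \ref{prop:sweep} applies.

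Let $\widehat N\to N$ be the pullback of $X\to M$ along $\varphi$. Lemma \ref{lem:planner} provides a $\Gamma$-map $\widehat N^r\to E_r^{(m)}$. Hence $\varphi^r$ factors as
\[ N^r\longrightarrow (E_r^{(m)}\times Y)/\Gamma\longrightarrow Y/\Gamma=M^r. \]
By the K\"unneth formula, this composite is non-zero on $H_{rn}(-;\Bbbk)$. By Lemma \ref{lem:singular}(i), the middle space is obtained from $(S_r^{(m)}\times Y)/\Gamma$ by attaching copies of $\sigma\times Y$ along $\partial\sigma\times Y$, for simplices $\sigma$ of dimension less than $rn$. As $Y$ is contractible, the relative homology of this pair vanishes in degree $rn$. Consequently, there is a compact set $\overline Z\subseteq (S_r\times Y)/\Gamma$ whose projection to $M^r$ is non-zero on $H_{rn}(-;\Bbbk)$.

Let $Z\subseteq S_r\times Y$ be the preimage of $\overline Z$ and let $\pi\colon Z\to Y$ be the projection. Since $Z$ is the pullback of $Y\to M^r$ to the compact space $\overline Z$, the map $\pi$ is proper. Any $\Gamma$-map $p\colon Z\to Y$ is equivariantly homotopic to $\pi$ along geodesics, so the induced map $\overline Z\to M^r$ is non-zero on $H_{rn}(-;\Bbbk)$. The complement of a point in $M^r$ has no homology in degree $rn$. It follows that $p$ is surjective.

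Next, we define a system of weights on $Z$. For $\gamma\in\Gamma$, let $O_\gamma$ be the set of points $s\in S_r$ such that $\gamma$ fixes every vertex at which the barycentric coordinate of $s$ is maximal. These sets are open and satisfy $hO_\gamma=O_{h\gamma h^{-1}}$. Those with $\gamma\neq 1$ cover $S_r$. Choose a compact set $Z_0\subseteq Z$ with $\Gamma Z_0=Z$. There are finitely many non-trivial elements $\beta_j\in\Gamma$ and compactly supported continuous functions $\mu_j\colon Z\to[0,\infty)$ such that $\mu_j$ vanishes outside $O_{\beta_j}\times Y$ and $\sum_j\mu_j>0$ on $Z_0$. Put
\[ \lambda_\gamma(z)=\sum_{(j,h)\,:\ h\beta_jh^{-1}=\gamma}\mu_j(h^{-1}z). \]
Because the action on $Z$ is proper, this is a system of weights. For each $z=(s,y)\in Z$, the set
\[ \sigma(z)=\{\gamma\in\Gamma\mid\lambda_\gamma(z)>0\} \]
is non-empty and consists of conjugates of the $\beta_j$. All $\gamma\in\sigma(z)$ satisfy $s\in O_\gamma$, so they fix a common vertex of $E_r$. Therefore $\sigma(z)$ lies in a single conjugate of $\Delta$.

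For $\gamma=(\gamma_1,\dots,\gamma_r)\in\Gamma$, consider the closed set
\[ T_\gamma=\{y\in Y\mid d_{\gamma_1}(y_1)=\dots=d_{\gamma_r}(y_r)\}. \]
We claim that if $y$ minimizes $F_z$, then $y\in T_\gamma$ for all $\gamma\in\sigma(z)$. Indeed, choose $h=(h_1,\dots,h_r)$ with $\sigma(z)\subseteq h\Delta h^{-1}$ and write $\gamma_i=h_i\,c(\gamma)\,h_i^{-1}$ for $\gamma\in\sigma(z)$. Then
\[ F_z(y)=\sum_{i=1}^r f(h_i^{-1}y_i),\qquad\text{where } f=\sum_{\gamma\in\sigma(z)}\lambda_\gamma(z)\,d_{c(\gamma)}^2\colon X\to\R. \]
So each of the points $h_i^{-1}y_i$ minimizes the same function $f$. By Lemma \ref{lem:equal}, applied to the action of $G$ on $X$, the number $d_{c(\gamma)}(h_i^{-1}y_i)=d_{\gamma_i}(y_i)$ is independent of $i$. This proves the claim.

Now let $B\subseteq Y$ be an open ball. By Proposition \ref{prop:sweep} and the properness of $\pi$, every point of $B$ minimizes $F_z$ for some $z$ in a fixed compact subset of $Z$. By the claim, $B$ is covered by finitely many of the closed sets $T_\gamma$ with $\gamma\in\bigcup_z\sigma(z)$. Their frontiers are nowhere dense, so $B$ is also covered by the closures of their interiors.

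Let $y$ be an interior point of such a set $T_\gamma$. Moving only the $i$-th coordinate and using $r\geq 2$, we see that $d_{\gamma_i}$ is constant near $y_i$. A local minimum of a convex function is a global one, so $y_i$ lies in the interior of $\Min(\gamma_i)$. The elements $\gamma_1,\dots,\gamma_r$ are non-trivial and conjugate to each other. Hence the closure of the interior of $T_\gamma$ projects into $(M_{\gamma_1})^r$. As $\gamma$ is conjugate to one of the finitely many $\beta_j$, only finitely many conjugacy classes of elements $\gamma_1$ occur. Since $B$ was arbitrary, the theorem follows.
\end{proof}

In the proof above, the free cells could be discarded because they lay below the top dimension. For a duality group they can be discarded in all degrees at once.

\begin{proof}[Proof of Theorem B]
Let $N$ be a finite classifying complex for $G$, with universal cover $\widetilde N$. Put $\Gamma=G^r$ and $m=rn-1$. All chain complexes will have rational coefficients. The complex $P=C_*(\widetilde N^r)$ is a free resolution of $\Q$ over $\Q\Gamma$. Lemma \ref{lem:planner} gives a $\Gamma$-map $\widetilde N^r\to E_r^{(m)}$, which we may take to be cellular because $\Gamma$ acts freely on the source. It induces an augmentation-preserving chain map $\phi\colon P\to C_*(E_r^{(m)})$. Consider the exact sequence
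\[ 0\longrightarrow C_*(S_r^{(m)})\longrightarrow C_*(E_r^{(m)})\longrightarrow F\longrightarrow 0. \]
By Lemma \ref{lem:singular}(i), $F$ is a complex of free $\Q\Gamma$-modules concentrated in degrees $0,\dots,m$.

The group $\Gamma$ is a duality group of dimension $rn$, so $H^j(\Gamma;\Q\Gamma)=0$ for $j\leq m$. Since $\Gamma$ has a finite classifying space, its cohomology commutes with direct sums. Thus $H^j(\Gamma;F_j)=0$ for all $j$. Filtering $F$ by degree, we see that the group of homotopy classes of $\Q\Gamma$-chain maps $P\to F$ has a finite filtration whose factors are subquotients of the groups $H^j(\Gamma;F_j)$. So this group is zero.

Because $P$ is projective, it follows that $\phi$ is homotopic to a $\Q\Gamma$-chain map $P\to C_*(S_r^{(m)})$, which again preserves the augmentation. We compose it with the map of Lemma \ref{lem:singular}(iii) and restrict to the subgroup $G\times G$ formed by the first two factors of $\Gamma$. This gives $\Q[G\times G]$-chain maps
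\[ P\longrightarrow C_*(S(G))\longrightarrow\Q \]
whose composite is a quasi-isomorphism. After applying $H_*(G\times G;-\otimes V)$, the composite becomes an isomorphism, and so the second map becomes surjective.
\end{proof}

\section{Applications}

\subsection{Riemannian manifolds}

\begin{proof}[Proof of Corollary \ref{cor:riem}]
Suppose that the conclusion fails for $M$, or for a manifold that maps to $M$ with non-zero degree. We apply Theorem A with $\Bbbk=\mathbb F_2$ in the first case and $\Bbbk=\Q$ in the second. It shows that the interiors of the sets $\Min(c)$, $c\neq 1$, have dense union in $X$.

Each $c\neq 1$ is a hyperbolic isometry, and $\Min(c)$ is a convex set that splits as a product with $\R$, the $\R$-fibres being the axes of $c$ (see \cite[II.6.8, II.6.10]{BH}). On the interior of $\Min(c)$, the unit vector field $v$ pointing from $x$ to $cx$ is smooth. It is the gradient of the $\R$-coordinate, and this coordinate is affine along geodesics. Hence $v$ is parallel, and the curvature tensor satisfies $R(\cdot,\cdot)v=0$. At these points the Ricci tensor is degenerate and the Gauss--Bonnet--Chern integrand is zero. By density the same holds everywhere, which contradicts both (i) and (ii).

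If the metric is real analytic, then so is each function $d_c^2$. For some $c\neq 1$ this function is constant on a non-empty open set, hence constant. Then $X=\Min(c)$ splits off a line, which contradicts (iii).
\end{proof}

\subsection{Manifolds of non-maximal complexity}

We now turn the cover in Theorem A into an upper bound. As in the treatment of hyperbolic elements in \cite{DP}, a dimension is saved by dividing out the flat directions of a Min-set.

\begin{proposition}\label{prop:example}
For every $r\geq 2$ there is a closed Riemannian manifold $M$ of dimension $n=r+3$ and nonpositive sectional curvature such that the universal cover of $M$ has no Euclidean factor and $\TC_r(M)<rn$.
\end{proposition}

\begin{proof}
Let $W$ be a sphere with $r+1$ holes, with boundary circles $\partial_0W,\dots,\partial_rW$, and let $\Sigma$ be a torus with one hole. Give both surfaces smooth metrics of nonpositive curvature that are flat cylinders of circumference $1$ near the boundary. Let $T=(\R/\Z)^{r+1}$, with factors indexed by $0,\dots,r$. Let $T_i$ be obtained from $T$ by replacing the $i$-th factor by $\Sigma$, so that $\partial T_i=T$. We form $M$ by gluing $V_i=T_i\times\partial_iW$ to $T\times W$ along $T\times\partial_iW$, for $i=0,\dots,r$. The product metrics fit together to a smooth metric of nonpositive curvature. Let $X$ be the universal cover and let $\Gamma=\pi_1(M)^r$.

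Both $W$ and $\Sigma$ have points of negative curvature. So a parallel vector field on $X$, restricted to a lift of $T\times W$, is a constant vector tangent to $T$. Looking at an adjacent lift of $V_i$ shows that its $i$-th coordinate is zero. Thus the field vanishes, and $X$ has no Euclidean factor.

For a non-empty set $\sigma\subseteq\{0,\dots,r\}$, let $U_\sigma=M\smallsetminus\bigcup_{i\in\sigma}V_i$, and let $\widetilde U_\sigma$ be its preimage in $X$. For $\emptyset\neq\tau\subseteq\sigma$, the subtorus $T^\tau$ splits off as a direct factor, $U_\sigma=T^\tau\times U'$. Here $U'$ is a connected non-compact manifold of dimension $n-|\tau|$. The quotient of $U_\sigma^r$ by the diagonal action of $T^\tau$ is $(T^\tau)^{r-1}\times (U')^r$, which is homotopy equivalent to a complex of dimension at most
\[ (r-1)|\tau|+r(n-|\tau|-1)\leq r(n-1)-1. \]
The action of $T^\tau$ lifts to an action of $\R^\tau$ on $\widetilde U_\sigma$ that commutes with $\pi_1(M)$. Put $Q_{\tau,\sigma}=\widetilde U_\sigma^{\,r}/\R^\tau$. This is a covering space of $U_\sigma^r/T^\tau$, on whose fibres $\Gamma$ acts transitively. On each component of $\widetilde U_\sigma$, the lattice $\Z^\tau$ acts through a homomorphism $\Z^\tau\to\pi_1(M)$, and these homomorphisms are conjugate because $U_\sigma$ is connected. So the stabilizers of $Q_{\tau,\sigma}$ lie in $\mD$. Hence $Q_{\tau,\sigma}$ is $\Gamma$-homotopy equivalent to a $\Gamma$-CW-complex of dimension at most $r(n-1)-1$ with stabilizers in $\mD$.

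The simplices of the barycentric subdivision of the $r$-simplex are the chains $\sigma_0\subsetneq\dots\subsetneq\sigma_j$. For each such simplex take its product with $Q_{\sigma_0,\sigma_j}$, and glue these products along faces using the maps induced by inclusion and projection. Since $j\leq r$, the resulting space $Q$ is $\Gamma$-homotopy equivalent to a $\Gamma$-CW-complex of dimension at most $rn-1$ with stabilizers in $\mD$. It therefore maps equivariantly to the $(rn-1)$-skeleton of $E_{\mD}\Gamma$.

The $r+1$ sets $V_i$ are disjoint, so any $r$ points of $M$ miss one of them. In other words, the open sets $U_{\{i\}}^r$ cover $M^r$. A subordinate partition of unity defines a $\Gamma$-invariant map $\rho$ from $X^r$ to the $r$-simplex, and $y\mapsto([y],\rho(y))$ is a $\Gamma$-map $X^r\to Q$. By Proposition \ref{prop:FGLO}, $\TC_r(M)\leq rn-1$.
\end{proof}

\subsection{Mapping class groups}

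Let $G$ be as in Corollary \ref{cor:mcg}. By Harer \cite{Harer}, $G$ is a duality group with a finite classifying space, and its dimension is $4g-5$ if $s=0$. By Harer and Zagier \cite{HZ}, its Euler characteristic is non-zero.

\begin{lemma}\label{lem:centre}
If $H$ is a non-trivial subgroup of $G$, then $C_G(H)$ is trivial or has infinite centre.
\end{lemma}

\begin{proof}
We use two facts from \cite{Ivanov}. The centralizer of a pseudo-Anosov class is virtually cyclic. An infinite subgroup without pseudo-Anosov classes has a non-empty canonical reduction system, which is preserved by the normalizer of the subgroup.

If $H$ contains a pseudo-Anosov class, then the torsion-free group $C_G(H)$ is trivial or infinite cyclic. Otherwise, let $T$ be the product of the Dehn twists along the curves of the canonical reduction system of $H$. It has infinite order and commutes with every mapping class that preserves this system, hence with $H$ and with $C_G(H)$. Some non-trivial power of $T$ lies in $G$, and this power is central in $C_G(H)$.
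\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mcg}]
Let $\Gamma=G\times G$ and let $V=\mathcal N\Gamma$ be its von Neumann algebra. Then \eqref{eq:ss} for $L=S(G)$ is a spectral sequence of $\mathcal N\Gamma$-modules. We use the dimension theory of \cite[Chapter 6]{Lu02}. In particular, for every subgroup $\Lambda\subseteq\Gamma$, the dimension of $H_q(\Lambda;V)$ is the $L^2$-Betti number $b_q^{(2)}(\Lambda)$.

Let $\sigma$ be a simplex of $S(G)$ of positive dimension. Then both $H_\sigma$ and its centralizer are non-trivial. By Lemmas \ref{lem:singular}(ii) and \ref{lem:centre}, the pointwise stabilizer of $\sigma$ has infinite centre. All its $L^2$-Betti numbers therefore vanish, by a theorem of Cheeger and Gromov (see \cite{CG} or \cite[Theorem 7.2]{Lu02}). It has finite index in $\Gamma_\sigma$, so its homology surjects onto $H_*(\Gamma_\sigma;V_\sigma)$. Hence $E^1_{p,q}$ has dimension zero for $p\geq 1$. There is a single orbit of vertices, with stabilizer isomorphic to $G$. It follows that
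\[ \dim H_q^\Gamma(S(G);V)=b_q^{(2)}(G)\quad\text{for all } q. \]

Since $\chi(G)\neq 0$, there is a largest $k$ with $b_k^{(2)}(G)\neq 0$, and $k\geq 1$ because $G$ is infinite. So $H_{2k}^\Gamma(S(G);V)$ has dimension zero. By the K\"unneth formula, $H_{2k}(\Gamma;V)$ has dimension $b_k^{(2)}(G)^2>0$. Thus the map in Theorem B is not surjective, and the corollary follows.
\end{proof}

\subsection{Arithmetic groups}

Let $\mathbf G$, $G$, $X$ and $k$ be as in Corollary \ref{cor:arith}, and put $n=\dim X-k$. If $k=0$, then $G\backslash X$ is compact and Corollary \ref{cor:sym} applies. So we assume that $k\geq 1$.

By Borel and Serre \cite{BS}, $G$ is a duality group of dimension $n$ with a finite classifying space. Up to a twist by a character, its rational dualizing module $D$ is the Steinberg module $\St$. This is the top reduced rational homology of the Tits building of $\mathbf G$ over $\Q$, and so it is a submodule of the permutation module on the minimal parabolic $\Q$-subgroups. For a subgroup $H\subseteq G$, let
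\[ e(H)=\max\{q\mid H_q(H;V\otimes D)\neq 0\text{ for some $\Q H$-module } V\} \]
be the flat dimension of $D$ over $\Q H$. If $H'\subseteq H$, then $e(H')\leq e(H)\leq\cd(H)$.

We denote the Zariski closure of a subgroup $H\subseteq G$ by the corresponding bold letter $\mathbf H$. By the Borel density theorem, this agrees with the notation $\mathbf G$. Since $G$ is neat, every cyclic subgroup has connected Zariski closure, and hence every $\mathbf H$ is connected. We call $H$ \emph{closed} if $H=G\cap\mathbf H$. A closed subgroup $H$ is a Zariski dense arithmetic subgroup of $\mathbf H$. So $\mathbf H$ has no non-trivial $\Q$-characters, and $H$ is a lattice in $\mathbf H(\R)$ by \cite{BHC}. Let $X_H$ be the quotient of $\mathbf H(\R)$ by a maximal compact subgroup, and put $\delta(H)=\dim X_H$. As $H$ acts freely and properly on the contractible manifold $X_H$, we have $\cd(H)\leq\delta(H)$.

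\begin{lemma}\label{lem:strict}
If $H\subsetneq H'$ are closed subgroups of $G$, then $\delta(H)<\delta(H')$.
\end{lemma}

\begin{proof}
For nested maximal compact subgroups, $X_H$ is a closed submanifold of $X_{H'}$. If the dimensions agree, then $X_H=X_{H'}$. In that case $H\backslash X_{H'}$ has finite volume and covers $H'\backslash X_{H'}$, so $H$ has finite index in $H'$. As $\mathbf H'$ is connected, this gives $\mathbf H=\mathbf H'$ and $H=H'$.
\end{proof}

\begin{lemma}\label{lem:estimate}
Every closed subgroup $R\neq G$ satisfies $\delta(R)+e(R)<2n$.
\end{lemma}

\begin{proof}
Suppose first that $\mathbf R$ lies in a proper parabolic $\Q$-subgroup $\mathbf P$, with unipotent radical $\mathbf U$. By Lemma \ref{lem:strict}, $\delta(R)\leq n+k-1$, so it suffices to show that $e(G\cap\mathbf P)\leq n-k$.

By a theorem of Reeder \cite[Proposition 1.1]{Reeder}, the restriction of $\St$ to $\mathbf P(\Q)$ is induced from the Steinberg module of a Levi subgroup. So the restriction of $D$ to $G\cap\mathbf P$ is a direct sum of modules induced from groups $G\cap\mathbf L$, where $\mathbf L$ is a Levi $\Q$-subgroup of $\mathbf P$. The group $G\cap\mathbf U$ is a Poincar\'e duality group of dimension $\dim\mathbf U$. Hence the subgroup $(G\cap\mathbf U)\rtimes(G\cap\mathbf L)$ of $G$ has cohomological dimension $\dim\mathbf U+\cd(G\cap\mathbf L)$ (see \cite[Theorem 5.5]{Bieri}). It follows that
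\[ e(G\cap\mathbf P)\leq\max_{\mathbf L}\cd(G\cap\mathbf L)\leq n-\dim\mathbf U. \]
The $\Q$-root system of $\mathbf G$ is irreducible of rank $k$. Choose a simple root $\alpha$ that occurs in $\mathbf U$. Adding up the simple roots along each of the $k$ paths in the Dynkin diagram that start at $\alpha$, we get $k$ different roots occurring in $\mathbf U$. Thus $\dim\mathbf U\geq k$, as required.

Now suppose that $\mathbf R$ lies in no proper parabolic $\Q$-subgroup. Then $\mathbf R$ is reductive by \cite{BT}, and $X_R$ embeds as a totally geodesic submanifold of $X$ by \cite{Mostow}. By Lemma \ref{lem:strict}, it is a proper submanifold. So it meets some irreducible factor of $X$ in a proper totally geodesic submanifold, whose codimension in that factor is at most $\dim X-\delta(R)$. Berndt and Olmos \cite{BO} proved that the codimension of a proper totally geodesic submanifold of an irreducible symmetric space is at least the rank of that space. Since $\mathbf G$ is isogenous to a restriction of scalars of an absolutely almost simple group of relative rank $k$, every irreducible factor of $X$ has rank at least $k$. We conclude that $\delta(R)\leq n$.

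It remains to show that $e(R)<n$. Otherwise $H_n(R;V\otimes D)\neq 0$ for some $V$, and $R\backslash X_R$ must be a closed $n$-manifold. Poincar\'e duality then gives a non-zero $R$-invariant vector in $V'\otimes\St$, where $V'$ is a twist of $V$. The support of this vector is a non-empty finite $R$-invariant set of minimal parabolic $\Q$-subgroups. So a finite index subgroup of $R$ lies in one of them, and hence so does the connected group $\mathbf R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arith}]
Let $\Gamma=G\times G$. Let $L$ be the order complex of the poset of all cosets $gH$, where $g\in G$ and $H\neq G$ is closed. If $\sigma$ is a simplex of $S(G)$, then $H_\sigma$ centralizes an element of infinite order. The centre of $\mathbf G$ is finite, so $H_\sigma$ is not Zariski dense. Sending $\sigma$ to the smallest coset of a closed subgroup that contains it therefore defines a simplicial $\Gamma$-map from the barycentric subdivision of $S(G)$ to $L$. By duality,
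\[ H_{2n}(\Gamma;D\otimes D)\cong H^0(\Gamma;\Q)\neq 0. \]
By Theorem B, it is thus enough to prove that $H_{2n}^\Gamma(L;D\otimes D)=0$.

Every $p$-simplex of $L$ is a translate of a chain $H_0\subsetneq\dots\subsetneq H_p$ of closed subgroups. The stabilizer of this chain fixes it pointwise and equals
\[ \Lambda=\{(a,b)\mid b\in W,\ ab^{-1}\in H_0\},\qquad\text{where } W=\bigcap_i N_G(H_i). \]
It is an extension of $W$ with kernel $H_0\times 1$. The Lyndon--Hochschild--Serre spectral sequence, with terms $H_i(W;H_j(H_0;D)\otimes D)$, shows that $H_q(\Lambda;D\otimes D)=0$ for $q>\delta(H_0)+e(W)$. By Lemma \ref{lem:strict}, the chain can therefore contribute to \eqref{eq:ss} only in total degrees
\[ p+q\leq p+\delta(H_0)+e(W)\leq\delta(H_p)+e(W). \]
If $H_p$ is trivial, the right hand side is at most $n$. Otherwise $\mathbf H_p$ is not normal in the almost $\Q$-simple group $\mathbf G$. Then $R=N_G(H_p)$ is a closed subgroup different from $G$ that contains both $H_p$ and $W$, and the right hand side is at most $\delta(R)+e(R)<2n$ by Lemma \ref{lem:estimate}. Hence $H_{2n}^\Gamma(L;D\otimes D)=0$, which completes the proof.
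\end{proof}

\end{document}
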